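\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof of Ni's theorem on knot surgery in torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni proved that knot surgery on a homologically essential fiber of a torus bundle over a closed surface gives a symplectic manifold exactly when the knot is fibered. We give a shorter proof. The finite cover that carries the Seiberg--Witten obstruction is obtained by extending one cyclic character of the fiber, and the same argument applies to bases of every genus.
\end{abstract}

\section{Introduction}

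Knot surgery is a good test of the known obstructions to symplectic structures in dimension four. This construction of Fintushel and Stern \cite{FS} starts from a square-zero torus $T$ in a $4$--manifold $X$ and a knot $K\subset S^3$, and produces a manifold $X_K$. If $X$ and $T$ are symplectic and $K$ is fibered, then $X_K$ is symplectic. The converse is harder, because the Seiberg--Witten invariant of $X_K$ sees only the Alexander polynomial of $K$. A folklore conjecture, recorded in \cite{Ni}, predicts the converse when $T$ is a homologically essential regular fiber of a genus one Lefschetz fibration. Ni settled the case without singular fibers.

\begin{thm}[Ni \cite{Ni}]\label{thm:Main}
Let $X$ be a torus bundle over a closed surface $F$, and let $T$ be a fiber with $[T]\ne0$ in $H_2(X;\R)$. A manifold $X_K$ obtained by knot surgery on $T$ admits a symplectic structure if and only if $K$ is fibered.
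\end{thm}

The product case follows from the theorem of Friedl and Vidussi on symplectic manifolds of the form $S^1\times M$ \cite{FV_Ann}. We keep the strategy of \cite{Ni}, which grew out of their work. If $K$ is not fibered, an Alexander polynomial vanishes on some finite cover of the zero surgery \cite{FV_JEMS}. One places a piece of this cover inside a finite cover of $X_K$, and then Seiberg--Witten theory shows that the latter is not symplectic.

The main simplification is in the cover of $X_K$. Ni unwraps the fiber in both directions, using the classification of torus bundles and presentations of their fundamental groups, and then assembles copies of two manifolds along a complete bipartite graph. We unwrap only the direction of the meridian of $K$. It then suffices to extend a single homomorphism $\pi_1(T)\to\Z/l$, and van Kampen's theorem does the rest. The resulting cover consists of one central piece, with a separate cap on each boundary component.

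This shape gives $b_2^+>1$ directly, so we need neither Meyer's signature theorem nor auxiliary covers with large first Betti number, and we cut only along separating tori. Three more ingredients of \cite{Ni} also disappear. A rank count replaces the gluing formula for Alexander polynomials. The Bauer--Li theorem on torsion canonical classes is unnecessary once Taubes' constraint is used in its one-sided form, as in \cite[Section~6]{FV_JEMS}. Finally, the case $F=S^2$ no longer rests on \cite{FV_Ann}. The theorems we do quote, due to Gabai, Friedl--Vidussi, Taubes, Meng--Taubes, Thurston and Fintushel--Stern, are all used in \cite{Ni} as well.

Manifolds are smooth, compact and oriented, and connected unless they are boundaries or preimages. We write $\nu(T)$ for a closed tubular neighborhood of $T$, and $\sigma$ for the generator of $H^1(S^1)$. The restriction of a cohomology class is denoted by the same letter as the class.

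Section~\ref{sect:Alex} treats Alexander polynomials. Sections~\ref{sect:SW} and~\ref{sect:Sympl} state what we need from gauge theory and symplectic geometry. The cover is constructed in Section~\ref{sect:Cover}, and Theorem~\ref{thm:Main} is proved in Section~\ref{sect:Proof}.

\section{Alexander polynomials}\label{sect:Alex}

For $\psi\in H^1(M;\Z)$, let $H_1(M;\Q(t)_\psi)$ denote homology with coefficients in $\Q(t)$, where $g\in\pi_1(M)$ acts by $t^{\psi(g)}$.

\begin{thm}[Friedl--Vidussi]\label{thm:FV}
Let $M$ be a closed $3$--manifold that does not fiber over $S^1$, and let $\phi\in H^1(M;\Z)$ be nonzero. There is an epimorphism $\alpha\colon\pi_1(M)\to G$ onto a finite group such that
\[
H_1(\widetilde M;\Q(t)_\psi)\ne0,
\]
where $\widetilde M$ is the cover corresponding to $\ker\alpha$ and $\psi$ is the pull-back of $\phi$.
\end{thm}

This is \cite[Theorem~1.1]{FV_JEMS}. The conclusion is stated there as the vanishing of a twisted Alexander polynomial. By \cite[Lemma~3.3]{FV_AJM}, that polynomial is the order of $H_1(\widetilde M;\Z[t^{\pm1}]_\psi)$, so it vanishes exactly when this module is not torsion.

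Let $Y$ be a $3$--manifold whose boundary is a nonempty union of tori, and put $H=H_1(Y;\Z)/\mathrm{Tors}$. Since $Y$ collapses to a $2$--complex and $\chi(Y)=0$, the group $\pi_1(Y)$ has a presentation with generators $x_1,\dots,x_n$ and $n-1$ relators. Let $A$ be its $(n-1)\times n$ Fox matrix over $\Z[H]$, and let $D_j$ be the minor obtained by deleting the $j$th column. The Alexander polynomial is $\Delta_Y=\gcd(D_1,\dots,D_n)$. We recall the classical formula
\begin{equation}\label{eq:Fox}
D_j=(x_j-1)\Delta_Y\quad\text{up to a unit, if }b_1(Y)\ge2.
\end{equation}
Indeed, $A$ annihilates the column vector $(x_k-1)_k$, so $(x_k-1)D_j=\pm(x_j-1)D_k$. Now take the greatest common divisor over $k$, noting that $\gcd_k(x_k-1)=1$ when $H$ has rank at least two.

A class $\psi\in H^1(Y;\Z)$ induces a ring homomorphism $\psi_*\colon\Z[H]\to\Z[t^{\pm1}]$.

\begin{lem}\label{lem:Rank}
Let $Y$ be the exterior of a nonempty link in a closed $3$--manifold $Y_0$. Suppose that $\psi\in H^1(Y_0;\Z)$ is nonzero and $H_1(Y_0;\Q(t)_\psi)\ne0$. Then $b_1(Y_0)\ge2$ and $\psi_*(\Delta_Y)=0$.
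\end{lem}

\begin{proof}
Adding the meridians of the link as relators gives a presentation of $\pi_1(Y_0)$. Its Fox matrix $B(t)$ with respect to $\psi$ consists of $\psi_*(A)$ and some extra rows. Since $\psi\ne0$, the space $H_1(Y_0;\Q(t)_\psi)$ has dimension $n-1-\operatorname{rank}B(t)$. Therefore $\operatorname{rank}B(t)\le n-2$.

It follows that $b_1(Y)\ge b_1(Y_0)=n-\operatorname{rank}B(1)\ge2$, and that $\psi_*(D_j)=0$ for all $j$. Apply $\psi_*$ to (\ref{eq:Fox}) for an index $j$ with $\psi(x_j)\ne0$.
\end{proof}

\section{Seiberg--Witten invariants and gluing along tori}\label{sect:SW}

Let $V$ be a $4$--manifold and $w\in H^2(V;\R)$ an integral class. Call $(V,w)$ \emph{admissible} if either $V$ is closed with $b_2^+(V)>1$, or $\partial V$ is a nonempty union of $3$--tori on each of which $w$ is nonzero. For such a pair, Taubes \cite[Section~1 and Theorem~2.5]{TaubesTori} defines integers $SW_V(z)$, for $z\in H^2(V,\partial V;\Z)$, up to an overall sign. When $V$ is closed, $SW_V(z)$ is the sum of the usual invariants of the Spin$^c$ structures with first Chern class $z$. For each $m$, only finitely many $z$ have $SW_V(z)\ne0$ and $z\cdot w<m$. We can therefore form the Laurent series
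\[
P(V,w)=\sum_z SW_V(z)\,t^{z\cdot w}\in\Z((t)).
\]
The next two statements are the cited theorems after the substitution $z\mapsto t^{z\cdot w}$.

\begin{thm}[Taubes {\cite[Theorems~1.1 and~2.7]{TaubesTori}}]\label{thm:Gluing}
Let $(V,w)$ be admissible. Suppose that a $3$--torus in the interior of $V$, on which $w$ is nonzero, splits $V$ into $V_1$ and $V_2$. Then
\[
P(V,w)=\pm P(V_1,w)\,P(V_2,w).
\]
\end{thm}

\begin{thm}[Meng--Taubes {\cite{MT}}; see also {\cite{TaubesTori}}]\label{thm:MT}
Let $Y$ be a $3$--manifold with $b_1(Y)\ge2$ whose boundary is a nonempty union of tori, and let $\psi\in H^1(Y;\Z)$ be nonzero on each of them. Then, for some $m\in\Z$,
\[
P(S^1\times Y,\sigma\times\psi)=\pm t^m\,(\psi_*\Delta_Y)(t^2).
\]
\end{thm}

\section{Symplectic geometry}\label{sect:Sympl}

Let $N$ be the exterior of $K$, with meridian $\mu$ and Seifert longitude $\lambda$, and let $N_0\supset N$ be the zero surgery on $K$. Identify $\partial N$ with $S^1\times\partial D^2$, so that $\mu=S^1\times\{*\}$ and $\lambda=\{*\}\times\partial D^2$. Choose any identification of $\nu(T)$ with $S^1\times(S^1\times D^2)$ taking $T$ to $S^1\times S^1\times\{0\}$. Knot surgery replaces $\nu(T)$ by $S^1\times N$:
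\[
X_K=\big(X\setminus\operatorname{int}\nu(T)\big)\cup(S^1\times N).
\]
We denote by $\theta$ the loop given by the first $S^1$ factor.

\begin{thm}[Thurston \cite{Th}, Fintushel--Stern \cite{FS}]\label{thm:FS}
Let $X$ and $T$ be as in Theorem~\ref{thm:Main}. If $K$ is fibered, then $X_K$ is symplectic.
\end{thm}

Briefly, Thurston's construction makes $X$ symplectic with $T$ a symplectic submanifold. It does the same for $S^1\times N_0$ and the torus $S^1\times K'$, where $K'$ is the core of the surgery. Then $X_K$ is their symplectic sum \cite{Gompf}.

The obstruction we use is the following.

\begin{thm}[Taubes \cite{Taubes1,Taubes2}]\label{thm:Taubes}
Let $(Z,\Omega)$ be a closed symplectic $4$--manifold with $b_2^+(Z)>1$, and let $\mathfrak s_0$ be the canonical Spin$^c$ structure, with $c_1(\mathfrak s_0)=c_1(TZ)$. The Seiberg--Witten invariant of $\mathfrak s_0$ is $\pm1$. Every other Spin$^c$ structure $\mathfrak s$ with nonzero invariant satisfies
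\[
c_1(\mathfrak s)\cdot[\Omega]>c_1(\mathfrak s_0)\cdot[\Omega].
\]
\end{thm}

Thus, if $[\Omega]$ is integral, the lowest coefficient of $P(Z,[\Omega])$ is $\pm1$. This holds whether or not the canonical class is torsion.

\section{Constructing a covering space of $X_K$}\label{sect:Cover}

Let $X$ and $T$ be as in Theorem~\ref{thm:Main}. The identity map of $\partial N$ extends to a map $N\to S^1\times D^2$: the first coordinate extends because it represents the restriction of a generator of $H^1(N;\Z)$, and the second because $D^2$ is contractible. This gives a map
\[
c\colon X_K\to X
\]
which sends $S^1\times N$ to $\nu(T)$ and is the identity elsewhere. It is surjective on $\pi_1$, since loops in $X$ can be pushed off $\nu(T)$.

\begin{prop}\label{prop:Cover}
Let $\alpha\colon\pi_1(N)\to G$ be an epimorphism onto a finite group with $\alpha(\lambda)=1$, and let $p\colon Y\to N$ be the cover corresponding to $\ker\alpha$. Denote the components of $\partial Y$ by $\partial_1Y,\dots,\partial_rY$. Then $X_K$ has a finite cover
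\[
Z=(S^1\times Y)\cup W_1\cup\dots\cup W_r,
\]
where the covering map restricts to $\mathrm{id}\times p$ on $S^1\times Y$, and the $W_i$ are disjoint $4$--manifolds attached along $\partial W_i=S^1\times\partial_iY$.
\end{prop}

The bundle structure enters only through the next lemma.

\begin{lem}\label{lem:Extend}
Let $\chi\colon\pi_1(T)\to\Z/l$ be a homomorphism. There are a finite cover $X'\to X$ and a lift of $T$ to $X'$ such that $\chi$ extends to $\pi_1(X')$.
\end{lem}

\begin{proof}
The Serre spectral sequence gives an exact sequence
\[
H^1(X;\Z/l)\longrightarrow H^1(T;\Z/l)^{\pi_1(F)}\stackrel{d_2}{\longrightarrow}H^2(F;\Z/l),
\]
which is natural under pull-back of bundles. Suppose that $F$ has positive genus. Pull $X$ back to a finite cover of $F$ whose monodromy on the finite group $H^1(T;\Z/l)$ is trivial, so that $d_2\chi$ is defined. Then pull back to a further cover of degree $l$. This induces the zero map on $H^2(\,\cdot\,;\Z/l)$, so it kills $d_2\chi$, and $\chi$ extends.

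If $F=S^2$, take $X'=X$. For a basis $x,y$ of $H^1(T;\Z)$, the hypothesis $[T]\ne0$ forces $d_2(xy)=(d_2x)y-(d_2y)x$ to vanish. Hence $d_2x=d_2y=0$, so $x$ and $y$ extend over $X$, and so does $\chi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Cover}]
Let $C\subset G$ be the cyclic group generated by $\alpha(\mu)$. Define $\chi\colon\pi_1(T)\to C$ by $\chi(\theta)=1$ and $\chi(\mu)=\alpha(\mu)$, and extend it to $\pi_1(X')$ by Lemma~\ref{lem:Extend}. Let $Z'\to X_K$ be the pull-back of $X'\to X$ by $c$. It is connected, because $c$ is surjective on $\pi_1$. The chosen lift of $T$ determines a lift of $S^1\times N$, so
\[
Z'=(S^1\times N)\cup_{T^3}W.
\]
Here $W$ is connected, since $Z'$ and $\partial W=T^3$ are. Consider the homomorphisms
\[
\pi_1(S^1\times N)\longrightarrow\pi_1(N)\stackrel{\alpha}{\longrightarrow}G,
\qquad
\pi_1(W)\longrightarrow\pi_1(X')\stackrel{\chi}{\longrightarrow}C\subset G.
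\]
Both send the generators $\theta,\mu,\lambda$ of $\pi_1(T^3)$ to $1,\alpha(\mu),1$. By van Kampen's theorem they define an epimorphism $\pi_1(Z')\to G$. Let $Z\to Z'$ be the cover corresponding to its kernel.

The preimage of the chosen copy of $S^1\times N$ is $S^1\times Y$. The groups $\pi_1(W)$ and $\pi_1(\partial W)$ have the same image $C$ in $G$, so each component $W_i$ of the preimage of $W$ has connected boundary.
\end{proof}

\section{Proof of the main theorem}\label{sect:Proof}

By Theorem~\ref{thm:FS}, only one implication remains. Suppose that $X_K$ has a symplectic form $\omega$ and that $K$ is not fibered. We will reach a contradiction.

The torus $S^1\times\mu$ is nonzero in $H_2(X_K;\R)$, since $c$ maps its class to $[T]$. Nondegeneracy is an open condition, so after perturbing and rescaling $\omega$ we may assume that $[\omega]$ is integral and nonzero on this torus. As $H^2(N)=0$, we have
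\[
[\omega]|_{S^1\times N}=\sigma\times\phi
\]
for some $\phi\in H^1(N;\Z)=H^1(N_0;\Z)$ with $\phi(\mu)\ne0$.

By Gabai's theorem \cite[Corollary~8.19]{Gabai}, $N_0$ fibers over $S^1$ only if $K$ is fibered. So Theorem~\ref{thm:FV} applies to $(N_0,\phi)$ and gives an epimorphism $\alpha\colon\pi_1(N_0)\to G$. Let $Y_0\to N_0$ be the corresponding cover, $\psi$ the pull-back of $\phi$, and $Y\subset Y_0$ the preimage of $N$. Then $Y$ is a link exterior in $Y_0$, and Lemma~\ref{lem:Rank} gives
\begin{equation}\label{eq:Vanish}
b_1(Y)\ge b_1(Y_0)\ge2,\qquad\psi_*(\Delta_Y)=0.
\end{equation}

Apply Proposition~\ref{prop:Cover} to the composite $\pi_1(N)\to\pi_1(N_0)\to G$. Give the resulting cover $Z$ the pulled-back symplectic form and its orientation, and let $w$ be the class of this form. Then $w|_{S^1\times Y}=\sigma\times\psi$. Since $\phi(\mu)\ne0$, the class $\psi$ is nonzero on every $\partial_iY$, and so $w$ is nonzero on every $\partial W_i$.

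\begin{lem}\label{lem:b2}
$b_2^+(Z)>1$.
\end{lem}

\begin{proof}
Let $\beta\in H^1(Y_0;\R)$. The torus $\partial_iY$ bounds a solid torus in $Y_0$, so on $\partial_iY$ we have $\beta=a_i\psi$ for some $a_i\in\R$. The classes $\sigma\times\beta$ on $S^1\times Y$ and $a_iw$ on $W_i$ therefore agree on $\partial W_i$. By Mayer--Vietoris, $\sigma\times\beta$ extends over $Z$.

By (\ref{eq:Vanish}), there are disjoint embedded loops $\gamma_1,\gamma_2\subset Y$ that are linearly independent in $H_1(Y_0;\R)$. An extension of $\sigma\times\beta$ takes the value $\beta(\gamma_j)$ on $S^1\times\gamma_j$, so these two tori are linearly independent in $H_2(Z;\R)$. They are disjoint and have square zero. The intersection form of $Z$ thus has an isotropic plane, and $b_2^+(Z)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Lemma~\ref{lem:b2}, the pair $(Z,w)$ is admissible. Cutting off $W_1,\dots,W_r$ one at a time, Theorem~\ref{thm:Gluing} gives
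\[
P(Z,w)=\pm P(S^1\times Y,\sigma\times\psi)\prod_{i=1}^rP(W_i,w).
\]
The first factor on the right is zero by Theorem~\ref{thm:MT} and (\ref{eq:Vanish}). The left side is nonzero by Theorem~\ref{thm:Taubes}. This contradiction completes the proof.
\end{proof}

\begin{remark}
The argument proves the ``only if'' direction for any homologically essential square-zero torus in a closed $4$--manifold, provided that the conclusion of Lemma~\ref{lem:Extend} holds for all $l$ and $\chi$.
\end{remark}

\end{document}
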